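\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,enumerate,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ksep}{k^s}
\newcommand{\sco}{\mathrm{sc}}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Galois invariants of descent sets for torsors under algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

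\begin{document}

\begin{abstract}
A torsor over a variety over a global field cuts out a set of adelic points over each finite separable extension of the ground field. We characterise the torsors, under arbitrary group schemes of finite type, for which these sets are compatible with Galois invariants. For smooth groups this happens exactly when the torsor imposes no condition over any extension. Over number fields we turn this into a local criterion valid for all algebraic groups, and we show that the criterion is false over every global function field. These results extend, and in positive characteristic correct, a theorem of Creutz, Pajwani and Voloch on finite abelian group schemes.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a global field with separable closure $\ksep$ and let $X$ be a variety over $k$, by which we mean any separated $k$-scheme of finite type. Let $G$ be a group scheme of finite type over $k$ and let $f:Y\to X$ be an fppf torsor under $G$. Throughout, $K$ and $L$ denote finite separable extensions of $k$. Each $\xi\in H^1(K,G)$ gives a twist $f^\xi:Y^\xi\to X_K$, and the \emph{descent set} of $f$ over $K$ is
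\[
X(\A_K)^f=\bigcup_{\xi\in H^1(K,G)}f^\xi\bigl(Y^\xi(\A_K)\bigr).
\]
It contains $X(K)$. When $G$ is finite or smooth, it consists of the adelic points $(x_v)$ for which the classes $x_v^*f\in H^1(K_v,G)$ are the localisations of one global class (see Remark~\ref{rem:defs}). We are interested in whether the descent set over $K$ can be read off from the descent set over a Galois extension $L/K$, that is, in whether $K\mapsto X(\A_K)^f$ is an \'etale sheaf.

This question was studied by Creutz, Pajwani and Voloch for $G$ finite and commutative, $X$ geometrically integral and $Y$ geometrically irreducible. Their answer \cite[Theorem 1.1]{CPV} is that one gets a sheaf if and only if $G(\ksep)=0$. Over function fields this needs a correction: Proposition~\ref{prop:counter} gives a torsor under $\alpha_p\times\Z/p\Z$ which satisfies their hypotheses and does give a sheaf. So the answer depends on $f$, and not only on $G$.

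Our first theorem has no hypothesis on $X$, $Y$ or $G$. To state it, let $\A_L^s$ be the restricted product of the separable closures $L_w^s$ with respect to the strict henselisations $\cO_w^{\nr}$ of the local rings of integers, and put
\[
X(\A_K)^{f,s}=X(\A_K)\cap\bigcup_{L/K}\ \bigcup_{\xi\in H^1(L,G)}f^\xi\bigl(Y^\xi(\A_L^s)\bigr).
\]
Write $G^\dagger$ for the maximal smooth subgroup of $G$. For a point $x$ of $X$ with values in a field, write $Y_x$ for the fibre and $G_x=\Aut_G(Y_x)$ for the corresponding inner form of $G$.

\begin{thm}\label{thm:main}
Let $X$ be a variety over a global field $k$ and let $f:Y\to X$ be a torsor under a $k$-group scheme $G$ of finite type. The following conditions are equivalent.
\begin{enumerate}[\upshape(a)]
\item $X(\A_K)^f=(X(\A_L)^f)^{\Gal(L/K)}$ for all $K$ and all finite Galois extensions $L/K$.
\item $X(\A_K)^f=X(\A_K)^{f,s}$ for all $K$.
\end{enumerate}
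Moreover, the set $X(\A_K)^{f,s}$ is equal to
\begin{enumerate}[\upshape(1)]
\item $X(\A_K)$, if $G$ is smooth;
\item $X(\A_K)^g$, where $g$ is the torsor $Y/G^\dagger\to X$, if $G$ is commutative;
\item $X(\A_K)^f$, if $G_x(\ksep)=1$ for all $x\in X(\ksep)$.
\end{enumerate}
\end{thm}

Thus a torsor under a smooth group gives a sheaf only when it gives no obstruction over any extension. Our second theorem describes these torsors in local terms. For an algebraic group $H$ in characteristic $0$, let $H^{\sco}\to H$ be the simply connected cover of a maximal connected semisimple subgroup. These subgroups are conjugate over the ground field, so the image of $H^{\sco}$ in $H^1$ does not depend on the choice.

\begin{thm}\label{thm:local}
Suppose that $k$ is a number field and $G$ is arbitrary, or that $k$ is a function field and $G$ is smooth with $G^0$ reductive, semi-abelian, or commutative and affine. Then \textup{(a)} holds if and only if the following hold for all $K$.
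\begin{enumerate}[\upshape(i)]
\item For each nonarchimedean place $v$ of $K$, the evaluation map $X(K_v)\to H^1(K_v,G)$ is constant.
\item For each real place $v$ of $K$ and all $x,x'\in X(K_v)$, the class of $\Isom_G(Y_x,Y_{x'})$ in $H^1(K_v,G_x)$ comes from $H^1(K_v,G_x^{\sco})$.
\item If $X(\A_K)\ne\emptyset$, then $X(\A_K)^f\ne\emptyset$.
\end{enumerate}
\end{thm}

The group need not be connected or affine. If $k$ has no real place and $X(k)\neq\emptyset$, the theorem says that (a) is equivalent to (i). For finite \'etale groups the criterion becomes geometric.

\begin{cor}\label{cor:etale}
Let $X$ be normal and geometrically integral and let $G$ be finite \'etale. Then \textup{(a)} holds if and only if $Y\simeq X\times_kP$ for a $G$-torsor $P$ over $k$.
\end{cor}

It is natural to expect Theorem~\ref{thm:local} to hold for all smooth groups. We do not determine exactly which groups it holds for, but we show that some restriction in positive characteristic is unavoidable.

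\begin{thm}\label{thm:unipotent}
Over every global function field $k$ there is a torsor $f$ over an affine space $X$, under a smooth connected unipotent group $U$, such that $X(\A_K)^f=X(\A_K)$ for all $K$, although none of the evaluation maps $X(K_v)\to H^1(K_v,U)$ is constant.
\end{thm}

For finite $G$ we can also treat one extension at a time. In \cite[Lemma 2.3 and Theorem 2.2]{CPV} the extension is chosen in terms of an integer $N$, so as to produce a discrepancy at $N$ places. In the next theorem the extension is given in advance, and the discrepancy occurs at infinitely many places.

\begin{thm}\label{thm:finite}
Let $G$ be finite, let $L/K$ be Galois, and let $K_1/K$ be the splitting field of $M=G(\ksep)$.
\begin{enumerate}[\upshape(1)]
\item Suppose that $Y$ is geometrically integral, that $Y(\A_K)\neq\emptyset$, and that $[LK_1:K_1]$ is not coprime to $|M|$. Then some point of $(X(\A_L)^f)^{\Gal(L/K)}$ differs from each point of $X(\A_K)^f$ at infinitely many places.
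\item If $G$ is commutative and $[L:K]$ is coprime to $|M|$, then $X(\A_K)^f=(X(\A_L)^f)^{\Gal(L/K)}$.
\end{enumerate}
\end{thm}

For commutative $G$, and $Y$ as in (1), this decides the question for every $L$ with $L\cap K_1=K$. It also shows that \cite[Theorem 1.1]{CPV} is true once $Y$ is assumed geometrically integral, as it automatically is in that setting over number fields.

\begin{cor}\label{cor:finite}
Let $G$ be finite and let $Y$ be geometrically integral. Then \textup{(a)} implies $G(\ksep)=1$, and the converse holds if $G$ is commutative. If all twists of $Y$ over all $K$ are geometrically integral, then \textup{(a)} holds if and only if $G_x(\ksep)=1$ for all $x\in X(\ksep)$.
\end{cor}

The converse in the first assertion fails for noncommutative groups (see Proposition~\ref{prop:noncomm}).

We borrow from \cite[Lemma 2.3]{CPV} the idea of changing an adelic point at a few places and then killing the change by a field extension, and Theorem~\ref{thm:main}(3) generalises \cite[Theorem 2.6]{CPV}. The use of central extensions by $\Gm$ to obtain reciprocity laws for connected groups is well known; see \cite{Sansuc} and \cite[Section 1.3]{RosTam}. The main new ingredient is Proposition~\ref{prop:isolable}, which makes such a law available for disconnected groups. The group in Theorem~\ref{thm:unipotent} is similar to Gabber's noncommutative wound groups, other arithmetic pathologies of which were found by Rosengarten \cite{RosPath}.

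\section{Descent sets for torsors under arbitrary group schemes}

This section contains the proof of Theorem~\ref{thm:main}.

\subsection{Preliminaries}
When $G$ is not affine we allow torsors over $X$, and their integral models, to be algebraic spaces. If $P$ is a $G$-torsor over $K$ with class $\xi$, then $Y^\xi=\Isom_G(P\times_KX_K,Y_K)$ is a torsor under $\Aut_G(P)$, and a point $x$ lifts to $Y^\xi$ exactly when $Y_x\simeq P$. The torsors $f$ and $f^\xi$ have the same twists over each $L\supset K$. They therefore define the same sets $X(\A_L)^f$ and $X(\A_L)^{f,s}$, and (a) passes from $f$ to $f^\xi$. Note also that
\[
X(\A_K)^f\subset X(\A_K)\cap X(\A_L)^f=(X(\A_L)^f)^{\Gal(L/K)}
\]
for $L/K$ Galois. We use three standard facts.

\begin{enumerate}[(F1)]
\item If $Z$ is of finite type over $K$, the closure $Z^\dagger$ of $Z(\ksep)$ is geometrically reduced, and $Z^\dagger(F)=Z(F)$ for every separable extension $F/K$, algebraic or not \cite[Lemma C.4.1]{CGP}. This applies to $F=K_v^s$. In particular $Z(K_v^s)\neq\emptyset$ implies $Z(\ksep)\ne\emptyset$, and these two sets agree if the second is finite.
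\item Given \'etale $K_v$-algebras of the same degree $n$ at finitely many places $v$, there is a separable field extension $K'/K$ of degree $n$ having them as the algebras $K'\otimes_KK_v$. This follows from weak approximation and Krasner's lemma, with irreducibility imposed at one more place. In particular, finitely many local finite separable extensions can be embedded in the completions of one Galois extension of $K$.
\item If $T$ is a $K$-variety, the points defined over finite separable extensions of $K$ inside $K_v$ are dense in $T(K_v)$. Indeed, the reduced Zariski closure of a given $K_v$-point is generically \'etale over an affine space, as $K_v/K$ is separable. By the implicit function theorem there are nearby points whose coordinates in this affine space lie in $K$.
\end{enumerate}

Let $H$ be a smooth algebraic group over $K$ and put $\Phi=H/H^0$. Outside a finite set of places containing the archimedean ones, $1\to H^0\to H\to\Phi\to1$ extends to an exact sequence of smooth group schemes in which $\mathcal H^0$ has connected fibres and $\mathcal H/\mathcal H^0$ is finite \'etale. We fix such a model and call the remaining places \emph{good}.

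\begin{lemma}\label{lem:lang}
Let $F$ be a finite extension of $K_v$ with $v$ good, and let $\mathcal P$ be an $\mathcal H$-torsor over $\cO_F$ with generic fibre $P$. Then $\mathcal P(\cO_F)\to(P/H^0)(F)$ is surjective.
\end{lemma}

\begin{proof}
An $F$-point of the finite scheme $\mathcal P/\mathcal H^0$ extends to an $\cO_F$-point. The fibre above it is an $\mathcal H^0$-torsor, which is trivial by Lang's theorem and Hensel's lemma.
\end{proof}

\begin{rem}\label{rem:defs}
Suppose that each component of $x\in X(\A_K)$ lifts to $Y^\xi(K_v)$. If $G$ is finite, almost all of the lifts are integral. If $G$ is smooth, almost all can be chosen integral, by Lemma~\ref{lem:lang} applied to the twisted group. In both cases $x\in X(\A_K)^f$, so our definition agrees with that of \cite{CPV}.
\end{rem}

\subsection{Classes supported at one place}

\begin{defn}
Let $H$ be a smooth algebraic group over $K$. A class $c\in H^1(K_v,H)$ is \emph{isolable} if, for every finite separable $K'/K$ and every place $w\mid v$ with $K'_w=K_v$, some class in $H^1(K',H)$ localises to $c$ at $w$ and is trivial at all other places.
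\end{defn}

If $x\in X(K_v)$ lifts to $Y(K_v^s)$, then $Y_x(K_v^s)$ is a principal homogeneous Galois set under $G(K_v^s)=G^\dagger(K_v^s)$. Denote its class by $c(x)\in H^1(K_v,G^\dagger)$. For smooth $G$ this is $x^*f$.

\begin{lemma}\label{lem:patch}
Suppose that \textup{(a)} holds and that $Y(K)\ne\emptyset$. If $x\in X(K_v)$ lifts to $Y(K_v^s)$, then $c(x)$ is isolable.
\end{lemma}

\begin{proof}
Let $y_0\in Y(K)$, and let $K'$ and $w$ be as in the definition. Let $z\in X(\A_{K'})$ have component $x$ at $w$ and $f(y_0)$ elsewhere. By (F2) there is a Galois extension $L/K'$ such that $z$ lifts to $Y(\A_L)$. Then (a) gives $z\in X(\A_{K'})^f$, so some $G$-torsor $P$ over $K'$ is isomorphic to $Y_{z_u}$ at every place $u$. By (F1) the set $P(\ksep)$ is nonempty. Its class in $H^1(K',G^\dagger)$ has the required localisations.
\end{proof}

For a central extension $1\to\Gm\to E\to H\to1$ over a field $F$, we write $\delta_E:H^1(F,H)\to\Br(F)$ for the connecting map.

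\begin{propn}\label{prop:isolable}
Let $H$ be a smooth algebraic group over $K$, let $F=K_v$, and let $c\in H^1(F,H)$ be isolable. Then $c$ is the image of a class $c^0\in H^1(F,H^0)$ such that $\delta_E(c^0)=0$ for every central extension $E$ of $H^0_F$ by $\Gm$.
\end{propn}

\begin{proof}
We may assume that $v$ is not complex. The lifts of $c$ to $H^1(F,H^0)$ are the classes of the geometrically connected components of a torsor representing $c$. So there are finitely many, say $c_1,\dots,c_r$ with $r\geq0$. Suppose for a contradiction that for each $i$ there is an extension $E_i$ with $\delta_{E_i}(c_i)\ne0$.

\emph{Step 1: enlarging $K$ inside $F$.} The class $c$ remains isolable when $K$ is replaced by a finite extension contained in $F$. Spread $E_i$ out to a central extension of $H^0\times_KT$ by $\Gm$ over a $K$-variety $T$, so that $E_i$ is its fibre at some $\tau\in T(F)$. The connecting map sends $c_i$ to a class in $H^2(T_F,\Gm)$ which is nonzero at $\tau$. Its evaluation on $T(F)$ is locally constant \cite[Proposition 8.2.9]{Poonen}. By (F3), after moving $\tau$ and enlarging $K$, we may assume that all $E_i$ are defined over $K$. Let $K_1/K$ be the splitting field of $\Phi=H/H^0$. Passing to a decomposition field, we may also assume that $K_1\otimes_KF$ is a field.

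\emph{Step 2: an extension with two distinguished places.} Choose a finite separable $K_2/K_1$ such that $H(K_2)\to\Phi(\ksep)$ is surjective, and put $n=2[K_2:K]$. By (F2) there is a separable extension $K'/K$ of degree $n$ such that $K'\otimes_KK_s\simeq(K_2\otimes_KK_s)^2$ at every place $s\ne v$ which is not good, and
\[
K'\otimes_KF\simeq
\begin{cases}
F\times F', \text{ with $F'/F$ unramified of degree $n-1$,}&\text{if $v$ is nonarchimedean,}\\
F\times F\times\mathbb{C}^{(n-2)/2}&\text{if $v$ is real.}
\end{cases}
\]
Let $w$ and $w'$ be the places given by the first and second factors. At every other place $u$, the map $H(K'_u)\to\Phi(K'_u)$ is surjective: either $u$ lies over a good place and Lemma~\ref{lem:lang} applies, or $K'_u$ contains a copy of $K_2$. Hence
\begin{equation}\label{eq:kernel}
H^1(K'_u,H^0)\to H^1(K'_u,H)\quad\text{has trivial kernel for all }u\ne w,w'.
\end{equation}
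Since $[K'_{w'}:F]$ is coprime to $[K_1:K]$, the algebra $K_1\otimes_KK'_{w'}$ is a field. So the decomposition group of $w'$ is the whole of $\Gamma=\Gal(K_1K'/K')$.

\emph{Step 3: reciprocity.} Let $P$ be an $H$-torsor over $K'$ with class $c$ at $w$ and trivial elsewhere. Over $K_1K'$, the $\Phi$-torsor $P/H^0$ is given by a homomorphism from the absolute Galois group which is trivial at almost all places. By Chebotarev's theorem this homomorphism is trivial. Thus the Galois action on the geometric components of $P$ factors through $\Gamma$.

Choose a point of $P(K'_{w'})$. The component $P^0$ containing it is fixed by the decomposition group of $w'$, hence by $\Gamma$. So $P^0$ is an $H^0$-torsor over $K'$. It is trivial at $w'$ by construction, and at all $u\ne w,w'$ by \eqref{eq:kernel}. Its class at $w$ lifts $c$, so it is one of the $c_i$; in particular $r\ge1$. Now $\delta_{E_i}(P^0)\in\Br(K')$ has exactly one nonzero local invariant. This contradicts the reciprocity law.
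\end{proof}

\subsection{The general criterion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By definition $X(\A_K)\cap X(\A_L)^f\subset X(\A_K)^{f,s}$, so (b) implies (a).

Assume (a) and let $x\in X(\A_K)^{f,s}$. It suffices to find some $L/K$ with $x\in X(\A_L)^f$, since we can then apply (a) to its Galois closure. So we are free to enlarge $K$ and to twist $f$. We may therefore assume that $x$ lifts to a point $(y_v)\in Y(\A_K^s)$ and, by (F1), that $Y(K)\ne\emptyset$. Put $H=G^\dagger$. By Lemma~\ref{lem:patch} and Proposition~\ref{prop:isolable}, every $c(x_v)$ has trivial image in $H^1(K_v,H/H^0)$.

Choose models $\mathcal Y\to\mathcal X$ and $\mathcal H\subset\mathcal G$ outside a finite set of places, with $\mathcal H$ closed in $\mathcal G$. For almost all $v$ we have $x_v\in\mathcal X(\cO_v)$ and $y_v\in\mathcal Y(\cO')$, where $\cO'/\cO_v$ is a finite unramified extension. Write $\sigma(y_v)=y_vh_\sigma$ for $\sigma\in\Gal(\cO'/\cO_v)$. By (F1) we have $h_\sigma\in\mathcal G(\cO')=\mathcal H(\cO')$. This cocycle defines an $\mathcal H$-torsor over $\cO_v$ with generic class $c(x_v)$, and Lemma~\ref{lem:lang} shows that this torsor is trivial for $v$ good. Hence $x_v$ lifts to $\mathcal Y(\cO_v)$ for almost all $v$. Each of the remaining $y_v$ is defined over a finite separable extension of $K_v$. By (F2), $x$ lifts to $Y(\A_L)$ for some $L$. This proves (b).

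It remains to compute $X(\A_K)^{f,s}$. A smooth surjection is surjective on points with values in $K_v^s$, and a model of it is surjective on points with values in $\cO_v^{\nr}$ for almost all $v$. This gives (1).

For (3), let $x\in X(\A_K)$ lift to $Y^\xi(\A_L^s)$. We may assume that $L/K$ is Galois. Let $P$ represent $\xi$. By (F1) we have $Y^\xi(\ksep)\neq\emptyset$, so $P_{\ksep}\simeq Y_z$ for some $z\in X(\ksep)$. By the hypothesis and (F1), $P$ has no nontrivial automorphism over any separable extension of $L$. Fix a place $v$ and an embedding $L\to K_v^s$. Every conjugate ${}^\sigma P$ with $\sigma\in\Gal(L/K)$ is isomorphic to $Y_{x_v}$ over $K_v^s$. By (F1) there is an isomorphism ${}^\sigma P\simeq P$ over $\ksep$. Being unique, these isomorphisms are defined over $L$ and satisfy the cocycle condition. So $\xi$ comes from a class $\xi_0\in H^1(K,G)$. Each $x_v$ has exactly one lift to $Y^{\xi_0}(K_v^s)$, which must then be $K_v$-rational. For almost all $v$ it is integral over $\cO_v^{\nr}$, hence over $\cO_v$. Thus $x\in X(\A_K)^f$.

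For (2), put $Z=Y/G^\dagger$. The map $G\to G/G^\dagger$ is a smooth surjection, so $(G/G^\dagger)(\ksep)=0$. By (3) we get $X(\A_K)^{f,s}\subset X(\A_K)^{g,s}=X(\A_K)^g$. Conversely, let $x$ lift to $Z^\eta(\A_K)$. By (F1), $Z^\eta$ has a point over some $L$. Let $x_0\in X(L)$ be its image and put $\xi=x_0^*f$. Then $\xi$ maps to $\eta_L$, so $Y^\xi\to Z^\eta_L$ is a torsor under the smooth group $G^\dagger$. As in (1), $x$ lifts to $Y^\xi(\A_L^s)$.
\end{proof}

\section{Smooth groups}

\subsection{The local criterion}
To deduce Theorem~\ref{thm:local} from Proposition~\ref{prop:isolable} we need to know which local classes are killed by all the maps $\delta_E$. In positive characteristic, $H^{\sco}$ denotes the simply connected cover of the derived group if $H$ is reductive, and the trivial group if $H$ is commutative.

\begin{lemma}\label{lem:detect}
Let $H$ be a smooth connected algebraic group over a local field $F$. In positive characteristic, assume that $H$ is reductive, semi-abelian, or commutative and affine. If $c\in H^1(F,H)$ satisfies $\delta_E(c)=0$ for all central extensions $E$ of $H$ by $\Gm$, then $c$ comes from $H^1(F,H^{\sco})$. In particular, $c$ is trivial if $F$ is nonarchimedean.
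\end{lemma}

\begin{proof}
The last assertion follows from the first, since $H^1(F,H^{\sco})=1$ for nonarchimedean $F$ by the theorem of Kneser and Bruhat--Tits \cite[4.7]{BT}.

If $H$ is semi-abelian with dual $1$-motive $H^*$, the pairing $H^1(F,H)\times\mathbb H^0(F,H^*)\to\Br(F)$ has trivial left kernel \cite[Theorem 2.3 and Proposition 2.9]{HS}. If $H$ is commutative and affine in positive characteristic, with character sheaf $\widehat H$, the same holds for the pairing $H^1(F,H)\times H^1(F,\widehat H)\to\Br(F)$ \cite[Section 1.2]{RosDual}. In both cases an element of the second group defines a morphism $H\to\Gm[1]$, that is, an extension $E$, and pairing with it is $\pm\delta_E$. So $c=0$.

In characteristic $0$, let $N$ be the unipotent radical of the largest connected affine subgroup $H_{\mathrm{aff}}$ of $H$. All forms of $N$ have trivial $H^1$, so $H^1(F,H)\to H^1(F,H/N)$ is injective. Also $(H/N)^{\sco}=H^{\sco}$. We may therefore assume that $H_{\mathrm{aff}}$ is reductive. The identity component $Z$ of the centre of $H$ is then semi-abelian. It contains the radical of $H_{\mathrm{aff}}$ by rigidity of tori, and $H=Z\cdot H_{\mathrm{aff}}$ by Rosenlicht's decomposition theorem. For $H$ reductive in positive characteristic, let $Z$ be the maximal central torus. In either case $H=(Z\times H^{\sco})/\mu$, where $\mu$ embeds in the centre of $H^{\sco}$.

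We now use the standard construction of a $z$-extension. Embed $\mu$ in a quasi-trivial torus $R$, and put $H'=(R\times Z\times H^{\sco})/\mu$ and $A=(R\times Z)/\mu$. Then $A$ is semi-abelian and there are exact sequences
\[
1\to R\to H'\to H\to1,\qquad 1\to H^{\sco}\to H'\to A\to1,
\]
the first of which is central. Pushing out along characters shows that the image of $c$ in $H^2(F,R)$ is killed by every $F$-character of $R$. This image is then zero, because corestriction is injective on Brauer groups of local fields. So $c$ lifts to some $c'\in H^1(F,H')$.

Let $E$ be a commutative extension of $A$ by $\Gm$ and let $E'$ be its pullback to $H'$. The preimage of $R$ in $E'$ is central, and it splits over $R$ because $H^1(F,\widehat R)=0$. Dividing by a splitting shows that $E'$ is pulled back from a central extension of $H$. Thus $\delta_{E'}(c')=0$. By the semi-abelian case $c'$ has trivial image in $H^1(F,A)$, so it comes from $H^1(F,H^{\sco})$.
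\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Assume (a). Then (iii) follows from Theorem~\ref{thm:main}. Let $x,x'\in X(K_v)$. The evaluation map is locally constant, since its fibres are the images of the $K_v$-points of twists of $Y$, and these twists are smooth over $X$. By (F3) we may move $x$ without changing $Y_x$, and enlarge $K$ inside $K_v$, so that $x\in X(K)$. The twist of $f$ by $x^*f$ is a $G_x$-torsor with a $K$-point, and its fibre at $x'$ is $\Isom_G(Y_x,Y_{x'})$. The class of this fibre is isolable by Lemma~\ref{lem:patch}. The group $G_x$ is isomorphic to $G$ over $\ksep$, so Proposition~\ref{prop:isolable} and Lemma~\ref{lem:detect} apply and give (i) and (ii).

Conversely, assume (i)--(iii) and let $x\in X(\A_K)$. By (iii) we may twist $f$ over $K$ so that $Y(\A_K)\ne\emptyset$. By (i) and (ii), $x_v^*f$ is then trivial when $v$ is not real, and comes from some $c_v\in H^1(K_v,G^{\sco})$ when $v$ is real. If $K$ has real places, the map $H^1(K,G^{\sco})\to\prod_{v\text{ real}}H^1(K_v,G^{\sco})$ is surjective \cite[Proposition 6.17]{PR}, and a preimage of $(c_v)$ is trivial at the other places by Kneser's theorem. So in all cases $(x_v^*f)$ comes from $H^1(K,G)$. Hence $X(\A_K)^f=X(\A_K)$ for all $K$, which gives (a).
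\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:etale}]
If $Y\simeq X\times P$, every adelic point lies in the descent set. Conversely, assume (a). Choose $K$ such that $G_K$ is constant and $Y(K)\neq\emptyset$. Let $Y_1$ be a connected component of $Y_K$ with a $K$-point. It is geometrically integral, since $X$ is normal and geometrically integral, and it is a torsor over $X_K$ under a subgroup $G_1\subset G_K$.

Suppose that $G_1\ne1$, and take a nontrivial continuous homomorphism $\chi:\Gal(\ksep/K)\to G_1$. The twist $Y_1^\chi$ is geometrically integral, so it has points at almost all places by Lang--Weil and Hensel's lemma. By Chebotarev's theorem $\chi$ is nontrivial at one of these nonarchimedean places $v$. The evaluation map at $v$ then takes the distinct values $1$ and $\chi_v$, contrary to (i). So $G_1=1$ and $f$ is trivial over $\ksep$. It follows that $Y\to X\times\pi_0(Y)$ is an isomorphism.
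\end{proof}

\subsection{Counterexamples among unipotent groups}
We now prove Theorem~\ref{thm:unipotent}. Let $k$ have characteristic $p$, and fix $t\in k\setminus k^p$ and a power $q=p^r\ge5$. By Shapiro's lemma, the properties in the theorem are preserved by Weil restriction along a finite separable extension, so we may enlarge $k$. Using (F2), we assume that $\F_q\subset k$, that the divisor of $t$ is divisible by $q$, and that $k$ has genus at least $2$. Every $K$ inherits these properties.

Let $F$ be a separable algebraic extension of $k$ or of a completion of $k$. Each element of $\Omega_F=F\,dt$ can be written uniquely as
\[
\omega=\sum_{i=0}^{q-1}z_i^qt^i\,\frac{dt}{t},\qquad z_i\in F,
\]
and the $r$-th iterate of the Cartier operator is given by $\cC\omega=z_0\,dt/t$. It satisfies $\cC(z^q\omega)=z\,\cC\omega$. For a place $v$ of $K$ with residue field $\F_v$, put $\rho_v=\Tr_{\F_v/\F_q}\circ\res_v$. Then $\rho_v\circ\cC=\rho_v$. The continuous $\F_q$-linear forms on $K_v$ are the maps $z\mapsto\rho_v(z\omega)$ with $\omega\in\Omega_{K_v}$. Those on $\A_K/K$ are the maps $(z_v)\mapsto\sum_v\rho_v(z_v\omega)$ with $\omega\in\Omega_K$.

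Put $\phi(x,y)=x-x^q-ty^q$. Using the $z_i$ as coordinates on differentials, define $k$-groups
\[
V=\ker\phi\subset\Ga^2,\qquad W=\{\omega:\cC\omega=\omega\}\subset\Ga^q,\qquad V'=\{\eta\in W:\cC(t\eta)=0\}.
\]
Thus $W$ has equation $z_0=\sum z_i^qt^i$, and $V'$ is cut out in $W$ by $z_{q-1}=0$. Over $k(t^{1/q})$ all three are isomorphic to powers of $\Ga$. For $(x,y)\in V(F)$ and any $\eta\in\Omega_F$, the equation $x=x^q+ty^q$ gives
\begin{equation}\label{eq:cartier}
(1-\cC)(x\eta)=x(\eta-\cC\eta)-y\,\cC(t\eta).
\end{equation}
So $((x,y),\eta)\mapsto x\eta$ is a bi-additive map $V\times V'\to W$. It is a morphism, given in coordinates by $(xz_i+yz_{i-1})_i$ with $z_{-1}=0$. Let $U=V\times V'\times W$, with the group law
\begin{equation}\label{eq:law}
(x,y,\eta,\omega)(x',y',\eta',\omega')=(x+x',\,y+y',\,\eta+\eta',\,\omega+\omega'+x'\eta).
\end{equation}
This is a smooth connected unipotent group with central subgroup $W$.

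In coordinates, $1-\cC$ is a smooth surjection $\Ga^q\to\Ga$ with kernel $W$. Hence $H^1(K_v,W)=\Omega_{K_v}/(1-\cC)\Omega_{K_v}$. The subgroup $(1-\cC)\Omega_{K_v}$ is open and its annihilator in $K_v$ is $\{z:z=z^q\}=\F_q$. So $\rho_v$ identifies $H^1(K_v,W)$ with $\F_q$. The local invariants of a global $W$-torsor have sum zero. We will show that this constraint disappears in $U$, by a construction modelled on the Cassels--Tate pairing. The next lemma provides the locally trivial $V$-torsor that is needed.

\begin{lemma}\label{lem:sha}
For every $K$ there are $e\in\A_K^2$ with $\phi(e)\in K$, and a continuous linear form $\lambda:\A_K^2/K^2\to\F_q$, such that $\lambda(e)=1$ and $\lambda$ vanishes on $V(K_v)$ for all $v$.
\end{lemma}

\begin{proof}
Let $\F$ be the constant field of $K$ and $g\geq2$ its genus, and write $\operatorname{div}(t)=qD$. Put
\[
\Lambda_v=\{(x,y)\in K_v^2: x\in\cO_v,\ ty^q\in\cO_v\},\qquad\Lambda=\prod_v\Lambda_v.
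\]
We have $\phi(\Lambda_v)=\cO_v$. Indeed, $ty^q$ takes every value modulo the maximal ideal because $q\mid v(t)$, and $x\mapsto x-x^q$ is bijective on the maximal ideal. The finite group
\[
B=\A_K^2/(K^2+\Lambda)=H^1(\cO)\oplus H^1(\cO(D))
\]
has order at least $|\F|^{2g-1}$ by Riemann--Roch, as $\deg D=0$. So the kernel $B_0$ of the map $B\to H^1(\cO)$ induced by $\phi$ has order at least $|\F|^{g-1}$. Every element of $B_0$ has a representative $e$ with $\phi(e)\in K$.

Let $m_v=v(dt/t)$. Then $m_v\ge0$ because $p\mid v(t)$, and $\sum m_v\deg v=2g-2$. If $(x,y)\in V(K_v)$ is not in $\Lambda_v$, then $v(x)=-n<0$ and $v(ty^q)=-qn$. Differentiating the equation of $V$ gives $dx=ty^q\,dt/t$, so $-n-1\le m_v-qn$. Since $q\geq5$, we get $n\le m_v/3$. Thus $V(K_v)\cap\Lambda_v$, which is the kernel of $x:V(K_v)\to K_v/\cO_v$, has index at most $|\F_v|^{m_v/3}$ in $V(K_v)$. The subspace $B_1\subset B$ spanned by the $V(K_v)$ therefore has order at most $|\F|^{(2g-2)/3}<|B_0|$. Take $e$ representing an element of $B_0\setminus B_1$, and take for $\lambda$ a linear form on $B/B_1$ with $\lambda(e)=1$.
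\end{proof}

\begin{lemma}\label{lem:global}
For every $(n_v)\in\bigoplus_v\F_q=\bigoplus_vH^1(K_v,W)$, the image of $(n_v)$ in $\prod_vH^1(K_v,U)$ comes from $H^1(K,U)$.
\end{lemma}

\begin{proof}
Take $e=(x_v,y_v)_v$ and $\lambda$ from Lemma~\ref{lem:sha}, and multiply $\lambda$ by $\sum n_v$, so that now $\lambda(e)=\sum n_v$. Put $b=\phi(e)\in K$. There are $\beta_1,\beta_2\in\Omega_K$ such that the restriction of $\lambda$ to $K_v^2$ is $\lambda_v(x,y)=\rho_v(x\beta_1+y\beta_2)$.

The map $\phi:K_v^2\to K_v$ is open and $\lambda_v$ vanishes on its kernel. So $\lambda_v$ descends to a continuous linear form on the open subspace $\phi(K_v^2)$, which we extend to $K_v$. This gives $\eta_v\in\Omega_{K_v}$ such that, for all $x,y\in K_v$,
\[
\lambda_v(x,y)=\rho_v(\phi(x,y)\eta_v)=\rho_v\bigl(x(\eta_v-\cC\eta_v)-y\,\cC(t\eta_v)\bigr).
\]
Hence $\eta_v-\cC\eta_v=\beta_1$ and $-\cC(t\eta_v)=\beta_2$. The elements $n_v-\lambda_v(x_v,y_v)$ are almost all zero and have sum zero. By the converse of the residue theorem there is $\gamma\in\Omega_K$ with $\rho_v(\gamma)=n_v-\lambda_v(x_v,y_v)$ for all $v$.

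Consider the following equations in $(x,y,\eta,\omega)$:
\[
\phi(x,y)=b,\qquad\eta-\cC\eta=\beta_1,\qquad-\cC(t\eta)=\beta_2,\qquad\omega-\cC\omega=\gamma+x\beta_1+y\beta_2.
\]
They have a solution over $\ksep$. Indeed, the third fixes the coordinate $z_{q-1}$ of $\eta$, and the others are separable equations in $x$ and in the coordinates $z_0$ of $\eta$ and $\omega$. By \eqref{eq:cartier}, formula \eqref{eq:law} gives a simply transitive, Galois equivariant right action of $U(\ksep)$ on the solutions, and likewise over each $K_v^s$. So the solutions define a class $\xi\in H^1(K,U)$.

Over $K_v^s$, the solutions of the form $(x_v,y_v,\eta_v,\omega)$ make up a Galois stable $W$-orbit. Its class in $H^1(K_v,W)$ is $\rho_v(\gamma)+\lambda_v(x_v,y_v)=n_v$. Thus $\xi_v$ is the image of $n_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unipotent}]
Let $X$ be the affine line with coordinate $s$. Let $f$ be the $U$-torsor induced by the $W$-torsor $\omega-\cC\omega=s\,dt/t$. Its class at $s_v\in K_v$ is the image of $\rho_v(s_v\,dt/t)\in H^1(K_v,W)$. For an adele $(s_v)$ these invariants are almost all zero, so $X(\A_K)^f=X(\A_K)$ by Lemma~\ref{lem:global} and Remark~\ref{rem:defs}. On the other hand, $U(K_v)\to(V\times V')(K_v)$ is surjective, so $H^1(K_v,W)\to H^1(K_v,U)$ has trivial kernel. As $\rho_v(s_v\,dt/t)$ takes every value in $\F_q$, the evaluation map at $v$ is not constant.
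\end{proof}

\section{Finite group schemes}

\subsection{Galois invariants for a given extension}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
(1) Choose $\sigma\in\Gal(LK_1/K_1)$ and $m\in M$ of the same prime order $\ell$. Let $K_2\subset LK_1$ be the fixed field of $\sigma$, and let $\chi\in H^1(K_2,G)$ be given by $\sigma\mapsto m$. The twist $Y^\chi$ is geometrically integral, so it has integral points at almost all places of $K_2$ by Lang--Weil and Hensel's lemma. By Chebotarev's theorem there is an infinite set $T$ of places $v$ of $K$ with the following property: some place $u\mid v$ of $K_2$ has $K_{2,u}=K_v$, is inert in $LK_1$, and carries an integral point of $Y^\chi$. Passing to an infinite subset, we may assume that $T$ has Dirichlet density $0$.

For $v\in T$ let $x_v\in X(K_v)$ be the image of such a point. For $v\notin T$ let $x_v=f(y_v)$, where $(y_v)\in Y(\A_K)$ is fixed. Then $x\in X(\A_K)$. For $v\in T$ the Galois action on $Y_{x_v}(K_v^s)\simeq M$ is unramified, and Frobenius acts as translation by $m$. So $Y_{x_v}$ has no $K_v$-point, but has a point over the unramified extension of degree $\ell$. Since $\sigma|_L$ has order $\ell$, this extension is $L_w$ for each $w\mid v$. Hence $x\in X(\A_L)^f$.

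Suppose that $x$ agrees at almost all places with a point of $X(\A_K)^f$. Then some $G$-torsor $P$ over $K$ is isomorphic to $Y_{x_v}$ at almost all $v$. So $P(K_v)\ne\emptyset$ on a set of places of density $1$. By (F1) and Chebotarev's theorem, every element of $\Gal(\ksep/K)$ has a fixed point on the finite set $P(\ksep)$. It follows that $P(K_v)\neq\emptyset$ for almost all $v$. This is impossible, since $P(K_v)=\emptyset$ for almost all $v\in T$.

(2) Put $\Gamma=\Gal(L/K)$. The groups $G(L)$ and $G(L_w)$ embed in $M$, so their orders are coprime to $|\Gamma|$. By the Hochschild--Serre sequence, $H^1(K,G)\to H^1(L,G)^\Gamma$ is bijective and each $H^1(K_v,G)\to H^1(L_w,G)$ is injective. Let $x\in X(\A_K)\cap X(\A_L)^f$. The classes in $H^1(L,G)$ with localisations $(x_w^*f)$ form a $\Gamma$-stable coset of the subgroup $N$ of everywhere locally trivial classes. By (F1) the elements of $N$ come from $H^1(\Gal(\ksep/L),M)$, so they are killed by $|M|$. Thus $H^1(\Gamma,N)=0$, and the coset contains a $\Gamma$-invariant class. This class comes from $H^1(K,G)$, and local injectivity shows that its preimage has localisations $(x_v^*f)$.
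\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Suppose that a prime $\ell$ divides $|G(\ksep)|$. Choose $K$ with $Y(K)\ne\emptyset$ and $G(K)=G(\ksep)$, and a cyclic extension $L/K$ of degree $\ell$. Theorem~\ref{thm:finite}(1) shows that (a) fails. If all twists are geometrically integral, we can apply this to the twist by $x^*f$ over a field of definition of $x\in X(\ksep)$, so (a) forces $G_x(\ksep)=1$. Both converse statements follow from Theorem~\ref{thm:main}(3).
\end{proof}

\subsection{Counterexamples among non-smooth groups}
Let $k$ be a global function field of characteristic $p$ and let $t\in k\setminus k^p$.

\begin{propn}\label{prop:counter}
Let $X$ be the affine line with coordinate $x$, and let $f:Y\to X$ be the torsor under $G=\alpha_p\times\Z/p\Z$ defined by
\[
z^p=tx^p,\qquad u^p-u=x.
\]
Then $Y$ is geometrically irreducible and $G(\ksep)\neq0$, but $X(\A_K)^f=X(K)$ for all $K$. In particular \textup{(a)} holds.
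\end{propn}

\begin{proof}
The projection of $Y$ to the $u$-line is a universal homeomorphism, so $Y$ is geometrically irreducible. Let $(x_v)\in X(\A_K)^f$. Since $H^1(F,\alpha_p)=F/F^p$ for a field $F$, there is $a\in K$ with $tx_v^p-a\in K_v^p$ for all $v$. Applying $d/dt$ gives $x_v^p=da/dt\in K$. As $K_v/K$ is separable, $x_v$ lies in $K$. It is the unique $p$-th root of $da/dt$, so it does not depend on $v$.
\end{proof}

\begin{rem}
This contradicts Theorems 1.1 and 2.2 of \cite{CPV} as stated. The step that fails is \cite[Lemma 2.4]{CPV}, according to which the reduced subscheme of a finite abelian torsor over a smooth variety has a smooth point whenever it has a rational point. The $\alpha_p$-torsor $z^p=tx^p$ is reduced and contains the origin, yet it is nowhere smooth.
\end{rem}

\begin{propn}\label{prop:noncomm}
If $p$ is odd, there is a smooth geometrically integral torsor over $\Gm$, under a finite group scheme $G'$ with $G'(\ksep)=1$, for which \textup{(a)} fails.
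\end{propn}

\begin{proof}
Let $G$ be the group of maps $z\mapsto\epsilon z+a$ with $\epsilon^2=1$ and $a^p=0$. The map $f:\Gm\to\Gm$, $z\mapsto z^{2p}$, is a $G$-torsor, and (a) fails for $f$ by Corollary~\ref{cor:finite}. Twist $f$ by the $G$-torsor of maps $z\mapsto\epsilon z+a$ with $\epsilon^2=1$ and $a^p=t$. The result is the map $z\mapsto(z^p-t)^2$ on the open subset $z^p\ne t$ of the affine line, and it has the same descent sets as $f$. Its group $G'$ is given by $\epsilon^2=1$ and $a^p=(1-\epsilon)t$. Since $2t$ is not a $p$-th power in $\ksep$, we have $G'(\ksep)=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} F.~Bruhat and J.~Tits, {\it Groupes alg\'ebriques sur un corps local. Chapitre III. Compl\'ements et applications \`a la cohomologie galoisienne}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{34} (1987), 671--698.

\bibitem{CGP} B.~Conrad, O.~Gabber and G.~Prasad, {\it Pseudo-reductive groups}, second edition, Cambridge University Press (2015).

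\bibitem{CPV} B.~Creutz, J.~Pajwani and J.~F.~Voloch, {\it Galois invariants of finite abelian descent and Brauer sets}, arXiv:2402.04441 (2024).

\bibitem{HS} D.~Harari and T.~Szamuely, {\it Arithmetic duality theorems for $1$-motives}, J. Reine Angew. Math. \textbf{578} (2005), 93--128.

\bibitem{PR} V.~Platonov and A.~Rapinchuk, {\it Algebraic groups and number theory}, Academic Press (1994).

\bibitem{Poonen} B.~Poonen, {\it Rational points on varieties}, Graduate Studies in Mathematics \textbf{186}, American Mathematical Society (2017).

\bibitem{RosTam} Z.~Rosengarten, {\it Tamagawa numbers and other invariants of pseudo-reductive groups over global function fields}, arXiv:1806.10723.

\bibitem{RosPath} Z.~Rosengarten, {\it Pathological behavior of arithmetic invariants of unipotent groups}, arXiv:1907.06225.

\bibitem{RosDual} Z.~Rosengarten, {\it Tate duality in positive dimension over function fields}, Mem. Amer. Math. Soc. \textbf{290} (2023).

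\bibitem{Sansuc} J.-J.~Sansuc, {\it Groupe de Brauer et arithm\'etique des groupes alg\'ebriques lin\'eaires sur un corps de nombres}, J. Reine Angew. Math. \textbf{327} (1981), 12--80.

\end{thebibliography}
\end{document}
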